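\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\bar h^d}

\title{A Short Proof of the Multifractal Spectrum\\ of Volterra-L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We give a short, self-contained proof of Neuman's theorem on the spectrum of singularities of
$$M(t)=\int_0^tF(t,r)\,dX(r),\qquad t\ge0,$$
where $F$ is a kernel of smooth variation and $X$ is a L\'evy process with no Brownian part and Blumenthal-Getoor index $\beta>0$. No earlier result of multifractal analysis is used. The original statement needs one correction: if $\beta<1$ and $X$ has a non-zero drift, it is false at the levels $l\ge1$ for some kernels. We give a counterexample in this case, prove the statement in all other cases, and obtain a formula for the pointwise exponent of $M$ that holds without exception.

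\section{Introduction and main results}

\subsection{Volterra Processes}
Let $X$ be a real L\'evy process and $F$ a deterministic kernel. The associated Volterra-L\'evy process is
\begin{equation}\label{M}
M(t)=\int_0^tF(t,r)\,dX(r),\qquad t\ge0 .
\end{equation}
The model kernel is $(t-r)^d$ with $0<d<1$, which also appears in linear fractional stable motion. For that process Takashima \cite{Tak} showed that the jumps of the driving noise can be read off from the small increments of the path. Mytnik and Neuman \cite{MN} extended this to the kernels described below, and Neuman \cite{N} then studied the spectrum of singularities of $M$. The aim of this paper is a simpler proof of the main result of \cite{N}.

\subsection{Kernels of Smooth Variation}
Throughout, $d\in(0,1)$ and $F^{(i,j)}(u,r)=\partial_u^i\partial_r^jF(u,r)$. The following is Definition 1.2 of \cite{N}, with its four conditions written as one.

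\begin{definition}\label{def-SR}
Let $k\ge2$. We write $F\in SR_d^k(0+)$ if $F$ is continuous on $\{(u,r)\in\mathbb R^2:r\le u\}$, positive and of class $C^k$ on $\{r<u\}$, and
\begin{equation}\label{SR}
\frac{(u-r)^{i+j}F^{(i,j)}(u,r)}{F(u,r)}\longrightarrow(-1)^jd(d-1)\cdots(d-i-j+1)\qquad\text{as }u-r\downarrow0,
\end{equation}
uniformly for $u$ in compact sets, whenever $(i,j)$ is $(1,0)$, $(0,2)$, or $(i,1)$ with $0\le i\le k-1$.
\end{definition}

Put $f=-F^{(0,1)}$, and for a c\`adl\`ag function $x$ on $[0,2]$ define
$$Tx(u)=\int_0^uf(u,r)x(r)\,dr .$$
By Lemma \ref{kernel} below, $F(u,\cdot)$ is absolutely continuous on $[0,u]$ and vanishes at $u$. Integration by parts therefore gives $M(u)=TX(u)$ a.s.\ for each $u$. As in \cite{MN,N}, we work with the version $M=TX$, which is continuous on $(0,2)$ by Lemma \ref{jump}.

\subsection{Multifractal and 2-Microlocal Analysis}
The H\"older exponent $h_g(t)$ of a locally bounded function $g$ is the supremum of the $l\ge0$ such that $|g(r)-P(r)|\le C|r-t|^l$ near $t$, for some polynomial $P$ and constant $C$. Suppose that $X$ has no Brownian part. Let $\pi$ be its L\'evy measure, and assume that the index
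$$\beta=\inf\Big\{\gamma\ge0:\int_{|y|\le1}|y|^\gamma\,\pi(dy)<\infty\Big\}$$
is positive. Jaffard \cite{J99} proved that $\{t:h_X(t)=l\}$ has Hausdorff dimension $\beta l$ for $0\le l<1/\beta$, under a summability condition on $\pi$. Durand \cite{Dur} refined this result. Balan\c{c}a \cite{Bal} removed the condition and treated the kernel $(t-r)^d$, using the behaviour of 2-microlocal spaces under fractional integration. For general kernels, Neuman introduced the following spaces.

\paragraph{Notation.} Given $t$ and $v<u$, we always write $\rho=|u-t|+|v-t|$. Thus $u-v\le\rho$. Hausdorff dimension is denoted by $\dim$, and $\Delta x(s)=x(s)-x(s-)$.

\begin{definition}\label{def-gauge}
Let $l\ge0$. We write $g\in C_F^{d,-l}(t)$ if there are a constant $C$ and a polynomial $P$ of degree at most $\lfloor d+l\rfloor$ such that
\begin{equation}\label{gauge}
|(g-P)(u)-(g-P)(v)|\le CF(u,v)\rho^l\qquad\text{for all }v<u\text{ near }t.
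\end{equation}
The H\"older exponent with gauge function $F$ is $\hb_g(t)=d+\sup\{l\ge0:g\in C_F^{d,-l}(t)\}$.
\end{definition}

The spectrum of singularities of $M$ is the dimension, as a function of $l$, of
$$Q^M_{l,d}=\{t\in(0,1]:\hb_M(t)=d+l\}.$$
We leave out $t=0$, where $M$ is defined on one side only; a single point does not affect the dimension of a non-empty set. The 2-microlocal frontier $\sigma_{g,t}(-l)$ is the supremum of the $\sigma\in[0,1)$ for which (\ref{gauge}) holds with $(u-v)^\sigma$ in place of $F(u,v)$ and with $\deg P\le\lfloor\sigma+l\rfloor$.

\subsection{Main Results}
We measure the jumps of a c\`adl\`ag function $x$ around $t$ by
$$J_x(t)=\sup\{l>0:\ |\Delta x(s)|\le C|s-t|^l\text{ for some $C$ and all $s$ near $t$}\},$$
with $\sup\emptyset=0$. In particular $J_x(t)=0$ at a jump time. The first result is deterministic.

\begin{theorem}\label{det}
Let $F\in SR_d^2(0+)$, let $x$ be c\`adl\`ag on $[0,2]$, and let $t\in(0,1]$.
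\begin{itemize}
\item[\bf(a)] We have $d\le\hb_{Tx}(t)\le d+J_x(t)$.
\item[\bf(b)] If $l>0$, $F\in SR_d^{\lfloor d+l\rfloor+2}(0+)$ and $x(r)-x(t)=O(|r-t|^l)$ as $r\to t$, then $\hb_{Tx}(t)\ge d+l$.
\end{itemize}
\end{theorem}

If $\beta<1$, then $X(t)=bt+\sum_{s\le t}\Delta X(s)$ for a constant $b$, the drift. If $\beta\ge1$ we put $b=0$, whatever the linear term of $X$. In both cases let
$$Y(t)=X(t)-bt,\qquad D(u)=b\int_0^uF(u,r)\,dr .$$
The function $D$ is the image under $T$ of $r\mapsto br$, so $M=TY+D$.

\begin{theorem}\label{main}
Let $X$ be a L\'evy process with no Brownian part and $\beta>0$. Let $k=\lfloor d+1/\beta\rfloor+2$ and $F\in SR_d^k(0+)$. Then, almost surely,
\begin{equation}\label{formula}
\hb_M(t)=\min\{d+h_X(t),\ \hb_D(t)\}\qquad\text{for all }t\in(0,1],
\end{equation}
and
\begin{equation}\label{spectrum}
\dim Q^M_{l,d}=\beta l
\end{equation}
simultaneously for all $l$ in the following ranges:
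\begin{itemize}
\item[\bf(a)] all $l\in[0,1/\beta)$, if $\beta\ge1$ or $X$ has zero drift;
\item[\bf(b)] all $l\in[0,1/\beta)$, if $D$ is of class $C^{k-1}$ on $(0,2)$;
\item[\bf(c)] all $l\in[0,1)$, in the remaining case.
\end{itemize}
\end{theorem}

Case (b) includes every convolution kernel $F(u,r)=\varphi(u-r)$, with any drift, because then $D'=b\varphi$. Theorem 1.11 of \cite{N} asserts (\ref{spectrum}) on $[0,1/\beta)$ with no proviso. That assertion is false, and the range in (c) cannot be enlarged.

\begin{proposition}\label{counter}
For each $d\in(0,1)$ there is a kernel $F\in\bigcap_kSR_d^k(0+)$ with the following property. If $X$ is as in Theorem \ref{main}, with $\beta<1$ and $b\ne0$, then almost surely $\dim Q^M_{1,d}=1$ and $Q^M_{l,d}=\emptyset$ for all $l>1$. Thus (\ref{spectrum}) fails for every $l\in[1,1/\beta)$.
\end{proposition}

The reason is that $T$ need not map polynomials to smooth functions, a property on which Lemma 3.6 of \cite{N} relies. A similar competition between drift and small jumps occurs for jump diffusions; see hypothesis (H5) of Yang \cite{Yang}. With the same proviso on the drift, we also recover Theorem 1.12 of \cite{N}.

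\begin{corollary}\label{frontier}
In the setting of Theorem \ref{main}, almost surely $\sigma_{M,t}(-l)=d$ for all $t\in(0,1]$ and $0\le l\le\hb_M(t)-d$. This includes $l=h_X(t)$ in cases (a) and (b), and whenever $h_X(t)\le1$.
\end{corollary}

In \cite{N} the increment of $M$ is split into four terms, one of which is split into three more, and several polynomials are constructed along the way. The argument also imports the jump asymptotics of \cite{MN} and the multifractal analysis of $X$ from \cite{J99,Bal}. Here a single explicit integral (Lemma \ref{tent}) drives both bounds of Theorem \ref{det}, and one cut and one polynomial suffice. The dimension of the level sets is found by prescribing blocks of binary digits, with no covering or ubiquity theorem.

Several ingredients are not new. The limit in Lemma \ref{jump} is due to Mytnik and Neuman \cite{MN}, and the signs of the derivatives of $F$ are used in both \cite{MN} and \cite{N}. Bounding an exponent by nearby jumps is an idea of Jaffard \cite{J97}, adapted to $M$ in \cite{N}. The Taylor expansion of the distant part of a kernel is the classical method for pointwise estimates of potentials; compare \cite{CZ}. The facts about $X$ in Sections \ref{sec-lower} and \ref{sec-upper} are due to Jaffard \cite{J99} and Balan\c{c}a \cite{Bal}. Our exponential estimate follows \cite{Bal}, and our upper bound on the dimension follows \cite{J99,Dur}. The digit construction is a form of the standard Cantor set and mass distribution argument \cite{Fal}. All of these steps are proved below.

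Section \ref{sec-prop} collects elementary bounds, and Section \ref{sec-det} proves Theorem \ref{det}. Sections \ref{sec-lower} and \ref{sec-upper} give the two bounds on the spectrum and conclude the proofs of Theorem \ref{main} and Corollary \ref{frontier}. The counterexample is in Section \ref{sec-counter}.

\section{Properties of the Kernel and of the H\"older Exponent with Gauge Function}\label{sec-prop}
Write $f_j(u,r)=\partial_u^jf(u,r)$. Constants $C$ may change from line to line. They may depend on $F$, on the exponents, on the function under study and on $t$, but never on $u$, $v$ or $\rho$.

\begin{lemma}\label{kernel}
Let $F\in SR_d^k(0+)$ and $\eps>0$. For $0\le r<u\le2$ and $0\le j\le k-1$,
\begin{equation}\label{power}
C^{-1}(u-r)^{d+\eps}\le F(u,r)\le C(u-r)^{d-\eps},\qquad|f_j(u,r)|\le C(u-r)^{d-\eps-1-j}.
\end{equation}
Moreover, there is $\eta>0$ such that $f>0$, $f_1<0$ and $F^{(1,0)}>0$ at all such points with $u-r\le\eta$.
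\end{lemma}

\begin{proof}
By (\ref{SR}), the derivative of $\log F(u,u-h)$ with respect to $\log h$ lies in $[d-\eps,d+\eps]$ for small $h$, uniformly in $u\in[0,2]$. Integrating gives the bounds on $F$ near the diagonal. The bounds on $f_j$ there, and the signs, are then read off from (\ref{SR}). Away from the diagonal, (\ref{power}) holds by compactness.
\end{proof}

In particular $F(u,u)=0$, and $u-v=o(F(u,v))$ as $u-v\downarrow0$. More precisely, for $0<\eps<1-d$,
\begin{equation}\label{lip}
u-v\le CF(u,v)(u-v)^{1-d-\eps}\le CF(u,v)\rho^{1-d-\eps}.
\end{equation}

\begin{lemma}\label{spaces}
Let $t\in(0,1]$. Then $\hb_{g_1\pm g_2}(t)\ge\min\{\hb_{g_1}(t),\hb_{g_2}(t)\}$. If $g$ is of class $C^m$ near $t$, with $m\ge1$, then $\hb_g(t)\ge m$.
\end{lemma}

\begin{proof}
If $R'(z)=O(|z-t|^{m-1})$, then $|R(u)-R(v)|\le CF(u,v)\rho^{m-d-\eps}$ by (\ref{lip}). Taking $R(z)=(z-t)^m$ with $m>d+l$ shows that the restriction on $\deg P$ in Definition \ref{def-gauge} can be dropped. So the $C_F^{d,-l}(t)$ are vector spaces that decrease in $l$, which gives the first claim. For the second, take for $R$ the difference between $g$ and its Taylor polynomial of degree $m-1$ at $t$.
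\end{proof}

\section{Proof of Theorem \ref{det}}\label{sec-det}
Both parts of the theorem rest on the following bound.

\begin{lemma}\label{tent}
If $0\le a\le v<u\le2$ and $u-a\le\eta$, then
$$\Big|\int_a^uf(u,r)x(r)\,dr-\int_a^vf(v,r)x(r)\,dr\Big|\le2F(u,v)\sup_{[a,u]}|x| .$$
\end{lemma}

\begin{proof}
By the signs in Lemma \ref{kernel}, the left side is at most $\sup_{[a,u]}|x|$ times
\[
\int_a^v\big(f(v,r)-f(u,r)\big)\,dr+\int_v^uf(u,r)\,dr=2F(u,v)-\big(F(u,a)-F(v,a)\big)\le2F(u,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{jump}
For every $s\in(0,2)$ we have $Tx\in C_F^{d,0}(s)$ and
\begin{equation}\label{limit}
\lim_{u\downarrow s}\frac{Tx(u)-Tx(s)}{F(u,s)}=\Delta x(s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $a<s$ close to $s$. The function $z\mapsto\int_0^af(z,r)x(r)\,dr$ is Lipschitz near $s$, so its increments are $o(F(u,v))$. Apply Lemma \ref{tent} to the rest of the integral, and then let $a\uparrow s$. This gives
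\begin{equation}\label{limsup}
\limsup_{u,v\to s,\ v<u}\frac{|Tx(u)-Tx(v)|}{F(u,v)}\le2\max\{|x(s-)|,|x(s)|\},
\end{equation}
and hence the first claim. Now write $x=x(s-)+\Delta x(s)\mathbf 1_{[s,2]}+y$, so that $y(s-)=y(s)=0$. The constant contributes nothing to (\ref{limit}), because $T1=F(\cdot,0)$ is Lipschitz near $s$. Neither does $y$, by (\ref{limsup}). Finally, $T\mathbf 1_{[s,2]}(u)=F(u,s)$ for $u\ge s$.
\end{proof}

\paragraph{Proof of Theorem \ref{det}(a).}
The lower bound is contained in Lemma \ref{jump}. Suppose that $g=Tx$ satisfies (\ref{gauge}) with $l>0$. Take $v=s$ near $t$, divide by $F(u,s)$ and let $u\downarrow s$. The polynomial disappears in the limit, and (\ref{limit}) gives $|\Delta x(s)|\le C(2|s-t|)^l$. Hence $l\le J_x(t)$. \qed

\paragraph{Proof of Theorem \ref{det}(b).}
The function $T1=F(\cdot,0)$ is of class $C^{\lfloor d+l\rfloor+2}$ near $t$. By Lemma \ref{spaces} we may therefore assume that $x(t)=0$. Since $x$ is bounded, $|x(r)|\le C|r-t|^l$ on all of $[0,2]$.

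Take $0<\eps<\min\{l/2,1-d\}$ such that $\alpha=d+l-\eps$ is not an integer, and put $n=\lfloor\alpha\rfloor$. Then (\ref{power}) is available for $j\le n+1$. Define
$$q(z,r)=\sum_{j=0}^nf_j(t,r)\frac{(z-t)^j}{j!},\qquad P(z)=\int_0^tq(z,r)x(r)\,dr .$$
The integral converges, since $|f_j(t,r)x(r)|\le C(t-r)^{\alpha-1-j}$ and $j<\alpha$. So $P$ is a polynomial of degree at most $n$.

Let $v<u$ be so close to $t$ that $3\rho<\min\{\eta,t\}$, and put $a=t-2\rho$. For $|z-t|\le\rho$ we have
\begin{equation}\label{split}
Tx(z)-P(z)=\int_a^zf(z,r)x(r)\,dr+R(z),
\end{equation}
where
$$R(z)=\int_0^a(f-q)(z,r)x(r)\,dr-\int_a^tq(z,r)x(r)\,dr .$$
By Lemma \ref{tent}, the integral in (\ref{split}) changes by at most $CF(u,v)\rho^l$ between $z=v$ and $z=u$.

To bound $R$ we differentiate in $z$, keeping $a$ fixed. If $r\le a$, every point of $[t-\rho,t+\rho]$ is at distance at least $(t-r)/2$ from $r$. Taylor's theorem and the bound on $f_{n+1}$ thus give $|\partial_z(f-q)(z,r)|\le C\rho^n(t-r)^{d-\eps-n-2}$. As $n<\alpha<n+1$, it follows that
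$$|R'(z)|\le C\rho^n\int_{2\rho}^\infty w^{\alpha-n-2}\,dw+C\sum_{j=1}^n\rho^{j-1}\int_0^{2\rho}w^{\alpha-1-j}\,dw\le C\rho^{\alpha-1}.$$
By (\ref{lip}), $|R(u)-R(v)|\le C(u-v)\rho^{\alpha-1}\le CF(u,v)\rho^{l-2\eps}$. The degree of $P$ is immaterial, as seen in the proof of Lemma \ref{spaces}, so $\hb_{Tx}(t)\ge d+l-2\eps$. Let $\eps\downarrow0$. \qed

\section{Lower Bound for the Spectrum of Singularities}\label{sec-lower}
From now on $X$ is as in Theorem \ref{main}, and $J=J_X=J_Y$. We use two textbook facts \cite[Theorems 19.2, 19.3 and 25.17]{Sato}. The first is the L\'evy-It\^o decomposition, in which the pairs $(s,\Delta X(s))$ at jump times form a Poisson point process of intensity $ds\,\pi(dy)$. The second is that a L\'evy process with bounded jumps has all exponential moments, and that these are given by the L\'evy-Khintchine formula.

A \emph{dyadic interval of order $n$} is one of the $2^{n+1}$ intervals $[j2^{-n},(j+1)2^{-n})\subset[0,2)$. The \emph{size} of a jump is its absolute value. The next lemma contains all that we need about the law of $X$.

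\begin{lemma}\label{prob}
Almost surely, the following hold for every rational $\gamma>0$.
\begin{itemize}
\item[\bf(a)] If $\gamma<\beta$, then for infinitely many $n$, every dyadic interval of order $n$ contains a jump of size greater than $2^{-n/\gamma}$.
\item[\bf(b)] If $\gamma>\beta$, then for all large $n$ and every dyadic interval $I$ of order $n$, either the closure $\bar I$ contains a jump of size greater than $2^{-n/\gamma}$, or the oscillation of $Y$ on $\bar I$ is at most $2n2^{-n/\gamma}$.
\item[\bf(c)] If $\gamma>\beta$, then $\sum_{s\le2}|\Delta X(s)|^\gamma<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\gamma$ and write $\delta=2^{-n/\gamma}$.

(a) Let $\lambda_n=\pi(|y|>\delta)$. Then $\lambda_n\ge n2^n$ for infinitely many $n$. Indeed, otherwise
$$\int_{|y|\le1}|y|^p\,\pi(dy)\le\sum_{n\ge1}2^{-(n-1)p/\gamma}\lambda_n<\infty\qquad\text{for all }p>\gamma,$$
which contradicts $\gamma<\beta$. For such $n$, the probability that some dyadic interval of order $n$ has no jump of size greater than $\delta$ is at most $2^{n+1}e^{-n}$. Apply the Borel-Cantelli lemma along these $n$.

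(b) Let $Z$ be $Y$ with its jumps of size greater than $\delta$ removed. Then $\mathbb Ee^{\pm Z(s)/\delta}=e^{s\psi_\pm}$, where, for a constant $c$ independent of $n$,
$$\psi_\pm=\begin{cases}
\displaystyle\int_{|y|\le\delta}(e^{\pm y/\delta}-1)\,\pi(dy),&\beta<1,\\[3mm]
\displaystyle\pm\frac c\delta\mp\int_{\delta<|y|\le1}\frac y\delta\,\pi(dy)+\int_{|y|\le\delta}\Big(e^{\pm y/\delta}-1\mp\frac y\delta\Big)\pi(dy),&\beta\ge1.
\end{cases}$$
Put $p=\min\{\gamma,1\}$ in the first case and $p=\min\{\gamma,2\}\ge1$ in the second. Each integrand is bounded in absolute value by $2|y/\delta|^p$, and $\int_{|y|\le1}|y|^p\pi(dy)<\infty$. Hence $|\psi_\pm|\le C\delta^{-p}\le C2^n$. The maximal inequality for the positive martingales $e^{\pm Z(s)/\delta-s\psi_\pm}$ gives
$$\mathbb P\Big(\sup_{s\le2^{-n}}|Z(s)|>n\delta\Big)\le2e^{C-n}.$$
By stationarity, the probability that $Z$ oscillates by more than $2n\delta$ on some $\bar I$ of order $n$ is at most $2^{n+2}e^{C-n}$. This is summable, so Borel-Cantelli applies. On an interval with no jump of size greater than $\delta$, the increments of $Y$ are those of $Z$.

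(c) Finitely many jumps in $[0,2]$ have size greater than $1$, and the sum over the others has mean $2\int_{|y|\le1}|y|^\gamma\pi(dy)<\infty$.
\end{proof}

\paragraph{Convention.} We fix a path for which Lemma \ref{prob} holds. No further null set is discarded, so what follows holds for all $t$ and $l$ simultaneously.

\begin{lemma}\label{exponent}
Let $t\in(0,1]$. Then $h_X(t)=J(t)\le1/\beta$, and $Y(r)-Y(t)=O(|r-t|^l)$ whenever $0<l<J(t)$.
\end{lemma}

\begin{proof}
Lemma \ref{prob}(a), applied to the intervals containing $t$, gives $J(t)\le1/\gamma$ for all rational $\gamma\in(0,\beta)$. So $J(t)\le1/\beta$.

Given $0<l<J(t)$, choose a rational $\gamma$ with $l<1/\gamma<J(t)$; then $\gamma>\beta$. By the definition of $J$, for large $n$ there is no jump of size greater than $2^{-n/\gamma}$ within distance $2^{1-n}$ of $t$. If $2^{-n-1}<|r-t|\le2^{-n}$, then $r$ and $t$ lie in equal or adjacent dyadic intervals of order $n$. Lemma \ref{prob}(b) therefore gives
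$$|Y(r)-Y(t)|\le4n2^{-n/\gamma}\le C|r-t|^l .$$
In particular $h_X(t)\ge J(t)$. Conversely, if $|X(r)-P(r)|\le C|r-t|^l$ near $t$, then taking left limits gives $|\Delta X(s)|\le2C|s-t|^l$. So $h_X(t)\le J(t)$.
\end{proof}

\begin{proposition}\label{lower}
For each $l\in(0,1/\beta)$ there is a probability measure $\mu$, carried by $\{t\in(0,1]:J(t)\le l\}$, such that every set of dimension less than $\beta l$ is $\mu$-null.
\end{proposition}

\begin{proof}
Put $\theta=\beta l\in(0,1)$ and take positive rationals $\gamma_i<\beta$ tending to $\beta$. Choose successively an order $n_i$ supplied by Lemma \ref{prob}(a) for $\gamma_i$, so large that $n_i>i\,m_{i-1}$, where $m_i=\lceil n_i/\theta\rceil$ and $m_0=0$. In each dyadic interval of order $n_i$, mark one jump time of size greater than $2^{-n_i/\gamma_i}$.

We generate the binary digits of a point $\tau\in[0,1]$ from left to right. Outside the blocks of positions $(n_i,m_i]$, the digits are independent fair coin tosses. Once the first $n_i$ digits are known, they determine a dyadic interval of order $n_i$, with marked time $s_i$. We then fill the block $(n_i,m_i]$ by copying the corresponding digits of $s_i$ (using the terminating expansion if there are two). Let $\mu$ be the law of $\tau$.

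Since $\tau$ and $s_i$ share their first $m_i$ digits,
$$|\tau-s_i|\le2^{-n_i/\theta}\qquad\text{and}\qquad|\Delta X(s_i)|>2^{-n_i/\gamma_i}.$$
Letting $i\to\infty$, we get $J(\tau)\le\theta/\beta=l$ whenever $\tau>0$.

Next let $n_i\le N<n_{i+1}$ and $N'=\min\{N,m_i\}$. Since $n_i\ge\theta(N'-1)$, the number of copied digits among the first $N$ is at most
$$m_{i-1}+N'-n_i\le N/i+(1-\theta)N+1 .$$
Hence any given string of first $N$ digits has probability at most $2^{-\theta N+o(N)}$. A set of diameter at most $2^{-N}$ meets the closures of at most three dyadic intervals of order $N$. So for each $\alpha\in(0,\theta)$ we have $\mu(U)\le C_\alpha(\operatorname{diam}U)^\alpha$ for all intervals $U$. Summing over a cover shows that every set of zero $\alpha$-dimensional Hausdorff measure is $\mu$-null. In particular $\mu(\{0\})=0$, and the proposition follows.
\end{proof}

\section{Upper Bound for the Spectrum of Singularities and Proof of Theorem \ref{main}}\label{sec-upper}
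All level sets of $J$ below are taken in $(0,1]$.

\begin{proposition}\label{levels}
For every $l\in[0,1/\beta)$, the set $\{J=l\}$ is non-empty and
$$\dim\{J=l\}=\dim\{J\le l\}=\beta l .$$
\end{proposition}

\begin{proof}
Let $w>l$ and let $\gamma>\beta$ be rational. If $J(t)\le l$ and $t$ is not one of the countably many jump times, then $|t-s|<|\Delta X(s)|^{1/w}$ for infinitely many $s\le2$. By Lemma \ref{prob}(c), the radii $|\Delta X(s)|^{1/w}$ have summable $\gamma w$-th powers. Covering by the tails of this family of intervals gives $\dim\{J\le l\}\le\gamma w$. Therefore
\begin{equation}\label{upper}
\dim\{J\le l\}\le\beta l .
\end{equation}
This settles $l=0$, since $\{J=0\}$ contains the jump times in $(0,1]$, and these exist by Lemma \ref{prob}(a).

For $l>0$, take $\mu$ from Proposition \ref{lower}. By (\ref{upper}), the set $\{J<l\}=\bigcup_{m\ge1}\{J\le l-l/m\}$ is $\mu$-null. So $\mu$ is carried by $\{J=l\}$, and this set has dimension at least $\beta l$.
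\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Let $t\in(0,1]$. Theorem \ref{det} and Lemma \ref{exponent} give
$$\hb_M(t)\le d+J(t)=\hb_{TY}(t).$$
Apply Lemma \ref{spaces} to $M=TY+D$ and to $D=M-TY$. We obtain $\hb_M(t)\ge\min\{d+J(t),\hb_D(t)\}$ and $\hb_D(t)\ge\hb_M(t)$. Since $J=h_X$, this proves (\ref{formula}).

In case (a), $D=0$ and $\hb_D=\infty$. In case (b), Lemma \ref{spaces} gives $\hb_D\ge k-1>d+1/\beta$. In case (c) we have $\beta<1$, and Theorem \ref{det}(b) with $x(r)=br$ gives $\hb_D\ge d+1$. So for every $l$ in the stated range, $\hb_D>d+l$ on $(0,1]$. By (\ref{formula}) it follows that $Q^M_{l,d}=\{J=l\}$, and Proposition \ref{levels} gives (\ref{spectrum}). \qed

\paragraph{Proof of Corollary \ref{frontier}.}
Let $0\le l\le\hb_M(t)-d$ and put $l'=\max\{l-\eps,0\}$, so that $M\in C_F^{d,-l'}(t)$. By (\ref{power}), $F(u,v)\rho^{l'}\le C(u-v)^{d-2\eps}\rho^l$ near $t$. Also $\lfloor d+l'\rfloor=\lfloor d-2\eps+l\rfloor$ for small $\eps>0$. Hence $\sigma_{M,t}(-l)\ge d$. If some $\sigma>d$ were admissible, then $(u-v)^\sigma=o(F(u,v))$ and (\ref{limit}) would show that $X$ has no jumps near $t$, contrary to Lemma \ref{prob}(a). The last assertion follows from (\ref{formula}) and the bounds on $\hb_D$ just obtained. \qed

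\section{Proof of Proposition \ref{counter}}\label{sec-counter}
Take a $C^\infty$ function $\phi$ with support in $(1,2)$, with $0\le\phi\le1$ and $c=\int\phi>0$. Define
$$F(u,r)=(u-r)^d+\sum_{n\ge1}\frac{2^{-nd}}n\,\phi\big(2^n(u-r)\big)\cos(2^nu).$$
The terms of the series have disjoint supports, the $n$-th lying in $\{2^{-n}<u-r<2^{1-n}\}$. There that term is smaller than $(u-r)^d$ in absolute value, so $F>0$ for $r<u$. Its partial derivatives of order $j\ge0$ are $O(2^{n(j-d)}/n)$, which is $o((u-r)^{d-j})$ uniformly as $u-r\downarrow0$. Hence $F\in SR_d^k(0+)$ for every $k$.

When $2^nu\ge2$ we have $\int_0^u\phi(2^n(u-r))\,dr=c2^{-n}$. So near any $t\in(0,1]$, the function $D$ is the sum of a $C^\infty$ function and $bcW$, where
$$W(u)=\sum_{n\ge1}\frac{2^{-n(1+d)}}n\cos(2^nu).$$
We bound the regularity of $W$ by the classical Fourier argument for Weierstrass functions (see \cite{Joh}). Suppose that $\hb_W(t)>1+d$. Take one of $u,v$ equal to $t$ in (\ref{gauge}) and use (\ref{power}). This gives $\alpha\in(1+d,2)$ and a polynomial $P$ such that $|W(t+y)-P(y)|\le C|y|^\alpha$ for small $y$. As $\alpha<2$, we may take $P$ affine. Since $W$ is bounded, the estimate then holds for all real $y$.

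Let $\chi$ be a Schwartz function whose Fourier transform $\hat\chi(\xi)=\int e^{i\xi y}\chi(y)\,dy$ is supported in $(1/2,2)$ and satisfies $\hat\chi(1)=1$. Integration against $\chi$ annihilates polynomials and selects a single term of $W$, so
$$\frac{2^{-n(1+d)}}{2n}=\Big|\int\big(W(t+2^{-n}y)-P(2^{-n}y)\big)\chi(y)\,dy\Big|\le C2^{-n\alpha}.$$
This is impossible for large $n$. Thus $\hb_W(t)\le1+d$, and since $bc\ne0$, Lemma \ref{spaces} gives $\hb_D(t)\le1+d$. The reverse inequality is Theorem \ref{det}(b) with $x(r)=br$. Now (\ref{formula}) reads
$$\hb_M(t)=d+\min\{J(t),1\},\qquad t\in(0,1].$$
Hence $Q^M_{l,d}$ is empty for $l>1$. The set $Q^M_{1,d}$ contains $\{J=l\}$ for every $l\in[1,1/\beta)$, so it has dimension $1$ by Proposition \ref{levels}. \qed

\end{document}
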